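\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\OptGeo}{\mathrm{OptGeo}}
\newcommand{\Ent}{\mathrm{Ent}_\infty}
\newcommand{\restr}{\mathrm{restr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Optimal maps in very strict $CD(K,\infty)$-spaces]
{A short proof of the existence of optimal transport maps
in very strict $CD(K,\infty)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
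We give a short and direct proof of Schultz's theorem that optimal transport
maps between absolutely continuous measures exist in very strict
$CD(K,\infty)$-spaces. It consists of one inequality involving second
differences of the entropy, and a telescoping sum.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mu_0$ and $\mu_1$ be probability measures on a complete and separable
metric space $(X,d)$. Kantorovich's problem with quadratic cost is to minimise
\begin{equation}\label{eq:kantorovich}
\int_{X\times X}d^2(x,y)\dd\sigma(x,y)
\end{equation}
among the probability measures $\sigma$ whose marginals are $\mu_0$ and $\mu_1$.
Such a plan may spread the mass at one point over many destinations. Monge's
problem forbids this, and admits only the plans $(\id,F)_\#\mu_0$ given by a
Borel map $F\colon X\to X$. A basic task is to find conditions under which some
minimiser of \eqref{eq:kantorovich} has this form.

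For absolutely continuous measures this was done by Brenier \cite{Brenier} in
Euclidean spaces, by McCann \cite{McCann} on Riemannian manifolds and by Bertrand
\cite{Bertrand} in Alexandrov spaces. Gigli \cite{Gigli} treated non-branching
spaces that satisfy the curvature dimension condition of Lott--Villani
\cite{LV} and Sturm \cite{Sturm}. The $CD(K,\infty)$-condition alone is not
enough, as an example of Magnabosco \cite{Magnabosco} shows. Rajala and Sturm
\cite{RS} replaced the non-branching assumption by convexity of the entropy
along all Wasserstein geodesics. Schultz \cite{Schultz} then showed that it is
enough to have convexity along all reweightings and time restrictions of a single
optimal plan. This is the very strict $CD(K,\infty)$-condition, recalled in
Definition~\ref{def:vs}. The purpose of this note is to give a simpler proof of
his theorem.

\begin{theorem}[Schultz \cite{Schultz}]\label{thm:main}
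Suppose that $(X,d,\m)$ is a very strict $CD(K,\infty)$-space and that
$\mu_0,\mu_1\in\Prob_2(X)$ satisfy $\mu_0,\mu_1\ll\m$. Then there are
$\pi\in\OptGeo(\mu_0,\mu_1)$ and a Borel map $T\colon X\to\Geo(X)$ with
$e_0\circ T=\id$ and $\pi=T_\#\mu_0$. In fact, every plan $\pi$ as in
Definition~\ref{def:vs} has this form.
\end{theorem}

In particular, $F=e_1\circ T$ solves Monge's problem.

The proof in \cite{Schultz} goes by contradiction and develops the method of
\cite{RS}. After a reduction to short geodesics, the plan is disintegrated and
lifted to a measure on pairs of geodesics. From this one extracts two subplans
whose marginals agree at one time and are mutually singular shortly afterwards.
The extraction relies on a separation lemma from \cite{RS}, on a lemma from
\cite{Gigli} about the sets where the densities are positive, and on $L^\infty$
bounds for the intermediate densities. A chain of entropy estimates then rules
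out such a pair. The finite-dimensional version \cite{Schultz2} uses the same
construction, and the recent non-branching theorem of Han and Liu
\cite[Theorem~2.5]{HL} likewise starts from the two branches built in \cite{RS}.

We need none of these constructions. Instead we fix a set $A$ of geodesics and
consider the error $\delta_t(A)$ made in guessing whether $\gamma\in A$ from
the point $\gamma_t$ alone. If $E(t)$ denotes the entropy at time $t$, then after
a localisation we have
\[
\bigl(\delta_{t-h}(A)-\delta_t(A)\bigr)\log2\le E(t-h)-2E(t)+E(t+h)+O(h^2).
\]
On a grid of mesh $h$ both sides telescope, and the sum on the right tends to
zero with $h$. So whatever can be read from $\gamma_t$ can already be read from
$\gamma_0$, which is the theorem.

Several ingredients have earlier sources. Playing the $\log 2$ produced by mixing
two measures against the convexity of the entropy is the central idea of
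\cite{RS}, where it is traced to earlier work of Rajala. The integral of the
minimum of two densities is followed along a grid of times in
\cite{Schultz}, there in order to select one interval on which branching occurs.
Lemma~\ref{lem:mix} is a weak form of the bound of Hellman and Raviv \cite{HR} on
the Bayes error in terms of conditional entropy, and our chaining of time steps
was suggested by the triangle inequality for conditional entropy of partitions
\cite{Rokhlin}. What we add is the inequality displayed above and its summation.
No result of these papers is used in the proof.

\section{Preliminaries}

In what follows $(X,d)$ is complete and separable and $\m$ is a locally finite
Borel measure on $X$. Compact sets therefore have finite $\m$-measure. We write
$\Geo(X)$ for the set of curves $\gamma\colon[0,1]\to X$ such that
$d(\gamma_s,\gamma_t)=|s-t|\,d(\gamma_0,\gamma_1)$ for all $s,t$. With the uniform
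distance this is again a complete and separable metric space, so finite Borel
measures on it are inner regular with respect to compact sets. We use the maps
\[
e_t(\gamma)\coloneqq\gamma_t,\qquad
\restr_{t_0}^{t_1}(\gamma)_t\coloneqq\gamma_{(1-t)t_0+tt_1}.
\]

\subsection{Optimal transport and dynamical plans}
Let $\Prob_2(X)$ be the set of Borel probability measures on $X$ that have finite
second moment. For $\mu_0,\mu_1\in\Prob_2(X)$, the minimum of
\eqref{eq:kantorovich} is denoted by $W_2^2(\mu_0,\mu_1)$. A Borel probability
measure $\pi$ on $\Geo(X)$ belongs to $\OptGeo(\mu_0,\mu_1)$ if $(e_0,e_1)_\#\pi$
has marginals $\mu_0,\mu_1$ and attains this minimum.

\subsection{Lower Ricci curvature bounds}
With the convention $0\log0=0$, the entropy of a probability measure $\mu$ is
\[
\Ent(\mu)\coloneqq\int\rho\log\rho\dd\m
\]
if $\mu=\rho\m$ and $(\rho\log\rho)_+\in L^1(\m)$, and it is $+\infty$ in all other
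cases. Given $K\in\R$, the entropy is \emph{$K$-convex along} a plan $\eta$ if
the measures $\nu_t\coloneqq(e_t)_\#\eta$ satisfy
\[
\Ent(\nu_t)\le(1-t)\Ent(\nu_0)+t\Ent(\nu_1)-\frac K2t(1-t)W_2^2(\nu_0,\nu_1)
\qquad\text{for all }t\in[0,1].
\]

\begin{definition}[\cite{Schultz}]\label{def:vs}
The space $(X,d,\m)$ is a very strict $CD(K,\infty)$-space if any two measures
$\mu_0,\mu_1\in\Prob_2(X)$ with $\mu_0,\mu_1\ll\m$ admit a plan
$\pi\in\OptGeo(\mu_0,\mu_1)$ with the following property. Whenever
$0\le t_0<t_1\le1$ and $f\ge0$ is a Borel function with $\int f\dd\pi=1$, the
entropy is $K$-convex along $(\restr_{t_0}^{t_1})_\#(f\pi)$.
\end{definition}

\section{The Main Theorem}

Apart from Definition~\ref{def:vs} and basic measure theory, the proof uses
two standard facts. The first one compares the entropy of a sum with the
entropies of the summands.

\begin{lemma}\label{lem:mix}
For all $a,b\ge0$,
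\[
a\log a+b\log b\le(a+b)\log(a+b)-\min\{a,b\}\log2,
\]
and equality holds if $\min\{a,b\}=0$.
\end{lemma}

\begin{proof}
The case $\min\{a,b\}=0$ is clear. If $0<a\le b$, then
\[
(a+b)\log(a+b)-a\log a-b\log b=a\log(1+b/a)+b\log(1+a/b)\ge a\log2.\qedhere
\]
\end{proof}

The second one is the lower semicontinuity of the entropy. For completeness we
recall its proof at the end of the paper.

\begin{lemma}\label{lem:lsc}
Let $Z\subset X$ be compact, and let $\rho_j\m$ and $\rho\m$ be finite measures
on $Z$ such that $\rho_j\m\to\rho\m$ weakly and $\rho$ is bounded. Then
\[
\int_Z\rho\log\rho\dd\m\le\liminf_{j\to\infty}\int_Z\rho_j\log\rho_j\dd\m.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\pi$ be a plan as in Definition~\ref{def:vs}, and write $\mu_i=\rho_i\m$
with Borel functions $\rho_0,\rho_1\colon X\to[0,\infty)$. We show that $e_0$ is
injective on a set of full $\pi$-measure.

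\medskip
\textbf{Step 1:} We localise. By inner regularity there are compact sets
$\Gamma_1\subset\Gamma_2\subset\dots\subset\Geo(X)$ such that
$\pi(\bigcup_n\Gamma_n)=1$ and $\rho_0(\gamma_0),\rho_1(\gamma_1)\le n$ for all
$\gamma\in\Gamma_n$. Until the final step we fix one such set $\Gamma=\Gamma_n$,
and we take complements $A^c$ and preimages $e_t^{-1}(B)$ inside $\Gamma$. By
compactness, the geodesics in $\Gamma$ have length at most some $L<\infty$ and
stay in a compact set $Z\subset X$.

Let $A\subset\Gamma$ be Borel with $\pi(A)>0$, and put $f\coloneqq\chi_A/\pi(A)$.
The marginals of $f\pi$ at times $0$ and $1$ have densities at most $n/\pi(A)$.
Hence $K$-convexity on $[0,1]$ gives $\Ent((e_t)_\#(f\pi))<\infty$ for every $t$.
In particular $(e_t)_\#(\pi|_A)=\rho_t^A\m$ for some density $\rho_t^A$. Since
this density vanishes outside $Z$ and $\m(Z)<\infty$, the quantity
\[
S_t(A)\coloneqq\int\rho_t^A\log\rho_t^A\dd\m
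=\pi(A)\,\Ent\bigl((e_t)_\#(f\pi)\bigr)+\pi(A)\log\pi(A)
\]
is finite. Now let $0<h\le t\le1-h$. The marginals of $f\pi$ at times $t-h$ and
$t+h$ are at $W_2$-distance at most $2hL$. So $K$-convexity at the midpoint of
$[t-h,t+h]$, multiplied by $2\pi(A)$, gives
\begin{equation}\label{eq:mid}
2S_t(A)\le S_{t-h}(A)+S_{t+h}(A)+|K|L^2h^2\pi(A).
\end{equation}
If $\pi(A)=0$, we set $\rho_t^A=0$ and $S_t(A)=0$, and \eqref{eq:mid} is trivial.
We write
\[
E(t)\coloneqq S_t(\Gamma),\qquad
D_h(t)\coloneqq E(t-h)-2E(t)+E(t+h)+|K|L^2h^2.
\]

\medskip
\textbf{Step 2:} We go back in time by one step. For Borel sets $A\subset\Gamma$
and $B\subset X$ we have
\[
\pi\bigl(A\sd e_t^{-1}(B)\bigr)
=\int_{X\setminus B}\rho_t^A\dd\m+\int_B\rho_t^{A^c}\dd\m,
\]
which is smallest for $B=\{\rho_t^A>\rho_t^{A^c}\}$. Thus we may define
\begin{equation}\label{eq:delta}
\delta_t(A)\coloneqq\min_B\pi\bigl(A\sd e_t^{-1}(B)\bigr)
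=\int\min\{\rho_t^A,\rho_t^{A^c}\}\dd\m.
\end{equation}
Since $\rho_t^A+\rho_t^{A^c}=\rho_t^\Gamma$, integrating Lemma~\ref{lem:mix} gives
\begin{equation}\label{eq:mix}
S_t(A)+S_t(A^c)\le E(t)-\delta_t(A)\log2,
\quad\text{with equality if }\delta_t(A)=0.
\end{equation}

Let $0<h\le t\le1-h$, let $B$ attain the minimum in \eqref{eq:delta}, and put
$C\coloneqq e_t^{-1}(B)$. Then $\pi(A\sd C)=\delta_t(A)$ and $\delta_t(C)=0$.
We apply to $C$ first the equality in \eqref{eq:mix}, then \eqref{eq:mid} (also
to $C^c$), and then the inequality in \eqref{eq:mix} at the times $t\pm h$:
\begin{align*}
2E(t)&=2S_t(C)+2S_t(C^c)\\
&\le S_{t-h}(C)+S_{t-h}(C^c)+S_{t+h}(C)+S_{t+h}(C^c)+|K|L^2h^2\\
&\le E(t-h)-\delta_{t-h}(C)\log2+E(t+h)+|K|L^2h^2.
\end{align*}
In other words $\delta_{t-h}(C)\log2\le D_h(t)$, and in particular $D_h(t)\ge0$.
The triangle inequality for symmetric differences gives
$\delta_{t-h}(A)\le\pi(A\sd C)+\delta_{t-h}(C)$. Therefore
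\begin{equation}\label{eq:step}
\bigl(\delta_{t-h}(A)-\delta_t(A)\bigr)\log2\le D_h(t).
\end{equation}

\medskip
\textbf{Step 3:} We sum over the steps. Let $q\in(0,1)$ be rational, let
$U\subset X$ be Borel, and put $A\coloneqq e_q^{-1}(U)$, so that $\delta_q(A)=0$.
Take $k\in\N$ with $kq\in\N$ and set $h\coloneqq1/k$. Adding \eqref{eq:step} for
$t=h,2h,\dots,q$ and using $D_h\ge0$, we get
\[
\delta_0(A)\log2\le\sum_{i=1}^{k-1}D_h(ih)
\le\bigl(E(0)-E(h)\bigr)+\bigl(E(1)-E(1-h)\bigr)+|K|L^2h.
\]
The curve $t\mapsto(e_t)_\#(\pi|_\Gamma)$ is weakly continuous, and its endpoints
have bounded densities. By Lemma~\ref{lem:lsc}, the upper limit of the right-hand
side as $k\to\infty$ is at most zero. Hence $\delta_0(A)=0$. By \eqref{eq:delta},
this means that there is a Borel set $V\subset X$ such that
\begin{equation}\label{eq:same}
\gamma_q\in U\iff\gamma_0\in V\qquad\text{for $\pi$-almost every }\gamma\in\Gamma.
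\end{equation}

\medskip
\textbf{Final step:} Apply \eqref{eq:same} to every $\Gamma_n$, every rational
$q\in(0,1)$ and every $U$ in a countable base of the topology of $X$. Remove the
countably many exceptional null sets from $\bigcup_n\Gamma_n$, and let $G$ be a
$\sigma$-compact subset of what remains with $\pi(G)=1$.

Suppose that $\gamma,\gamma'\in G$ and $\gamma_0=\gamma'_0$. The two curves lie in
a common $\Gamma_n$, so by \eqref{eq:same} the points $\gamma_q$ and $\gamma'_q$
belong to the same basic open sets. Thus $\gamma_q=\gamma'_q$ for all rational
$q\in(0,1)$, and $\gamma=\gamma'$ by continuity. So $e_0$ is injective on $G$.

Define $T\coloneqq(e_0|_G)^{-1}$ on the $\sigma$-compact set $e_0(G)$, and let
$T(x)$ be the constant geodesic at $x$ for all other $x$. The map $T$ is Borel,
since $e_0(G)\cap T^{-1}(H)=e_0(G\cap H)$ is $\sigma$-compact for every closed
$H\subset\Geo(X)$. We have $e_0\circ T=\id$ on $X$ and $T\circ e_0=\id$ on $G$.
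Hence $T_\#\mu_0=(T\circ e_0)_\#\pi=\pi$.
\end{proof}

\begin{remark}
The argument also gives the results of Rajala and Sturm \cite{RS} on strong
$CD(K,\infty)$-spaces, where the entropy is $K$-convex along every optimal
dynamical plan with absolutely continuous endpoints. Normalised restrictions of
an optimal dynamical plan, to a set of geodesics or to a time interval, are
again optimal. So in such a space Step~1, and with it the whole proof, applies to
every $\pi\in\OptGeo(\mu_0,\mu_1)$ with $\mu_0,\mu_1\ll\m$. The set $G$ is
non-branching, because distinct geodesics in it have distinct starting points.
Applying the proof to the average of two optimal plans shows that both equal
$T_\#\mu_0$, so the optimal plan is unique.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:lsc}]
For $r\ge0$ and $u\in\R$ we have $r\log r\ge r(1+u)-e^u$. Hence, for every
continuous $\varphi\colon Z\to\R$,
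\[
\liminf_{j\to\infty}\int_Z\rho_j\log\rho_j\dd\m
\ge\int_Z\bigl(\rho(1+\varphi)-e^\varphi\bigr)\dd\m.
\]
A bounded Borel function on $Z$ is the $\m$-almost everywhere limit of a
uniformly bounded sequence of continuous functions. By dominated convergence we
may therefore take $\varphi=\log(\rho+\varepsilon)$ with $\varepsilon>0$. The
right-hand side is then at least $\int_Z\rho\log\rho\dd\m-\varepsilon\m(Z)$, and
we let $\varepsilon\to0$.
\end{proof}

\end{document}
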